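# Measures of full dimension, periodic approximation and overlaps for percolation on self-affine sponges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral and Brunet proved that the Hausdorff and packing dimensions of fractal percolation on a "good" self-affine sponge are suprema of dimensions of inhomogeneous Mandelbrot measures. We prove that both suprema are attained, and that exponentially periodic measures approach them. This answers two of their questions and establishes the dimension formula of Das and Simmons. We also prove that the box dimension and all intermediate dimensions exist, and give one formula for all of them. Finally, we obtain the variational principles with no separation condition, provided no coordinate is saturated. This covers every sponge whose projections to the axes have dimension less than one.

## 1. Introduction

### 1.1. Setting

Let $I$ be finite, let $\Sigma=I^{\mathbb N}$ with shift $\sigma$, and let
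$$f_i(x)=(a_{i,k}x_k+\tau_{i,k})_{k=1}^d,\qquad 0<|a_{i,k}|<1,\quad i\in I.$$
Write $\pi:\Sigma\to\mathbb R^d$ for the coding map and $\mathcal P$ for the probability vectors on $I$. We use sup norms.

Let $J$ be a random subset of $I$ with $\alpha_i=\mathbb P(i\in J)>0$ and $\sum_i\alpha_i>1$. Attach an independent copy $J_w$ to every finite word $w$. A word $w=i_1\cdots i_n$ is *alive* if $i_j\in J_{i_1\cdots i_{j-1}}$ for all $j$. This has probability $\alpha_w=\prod_j\alpha_{i_j}$. Let $\Sigma_\omega$ be the set of sequences all of whose prefixes are alive, and put $K_\omega=\pi(\Sigma_\omega)$. *Survival* means $K_\omega\ne\emptyset$. The case $J=I$ is the deterministic sponge.

For a sequence $\mathbf q=(q_n)$ of positive probability vectors, put
$$m=\bigotimes_n q_n,\qquad \xi_n(\mathbf i)=\mathbf 1\{\mathbf i|n\text{ is alive}\}/\alpha_{\mathbf i|n}.$$
The martingale $\xi_nm$ converges weakly almost surely to a measure $\nu_{\mathbf q}$. Its image $\mu_{\mathbf q}=\pi_*\nu_{\mathbf q}$ is an *inhomogeneous Mandelbrot measure* in the sense of [BB]. We write $\dim_H\mu$ and $\dim_P\mu$ for the essential infima of the lower and upper local dimensions.

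Fix a strictly increasing sequence $\ell=(\ell_j)$ of positive integers with $\ell_j=o(\ell_1+\dots+\ell_{j-1})$. The sequence $\mathbf q$ has *type $\ell$* if it is constant on consecutive blocks of lengths $\ell_1,\ell_2,\dots$. It is *exponentially periodic* if it is the restriction to $\mathbb N$ of a continuous map $t\mapsto r_t$ on $(0,\infty)$ with $r_{\lambda t}=r_t$ for some $\lambda>1$.

For $D\subset\{1,\dots,d\}$, let $f_i^D$ and $\pi^D$ be the $D$-coordinates of $f_i$ and $\pi$. Let $\Phi_D$ be the set of *distinct* maps $f_i^D$. We abbreviate $\{k\}$ to $k$. For $p\in\mathcal P$ put $p^D(i)=\sum\{p(j):f_j^D=f_i^D\}$ and
$$H(p)=\sum_i p(i)\log\frac{\alpha_i}{p(i)},\quad h_D(p)=-\sum_i p(i)\log p^D(i),\quad \chi_k(p)=-\sum_i p(i)\log|a_{i,k}|.$$
Thus $h_\emptyset=0$. Let $\mathscr D$ consist of the nonempty sets $\{k:\chi_k(p)\le x\}$, for $p\in\mathcal P$ and $x>0$. The system is *good* [DS] if the $f_i$ map $[0,1]^d$ into itself and, for each $D\in\mathscr D$, the maps in $\Phi_D$ send $(0,1)^D$ to disjoint sets.

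For $0<\theta\le1$, consider the infimum of $\sum|U_j|^s$ over covers of $E$ with $e^{-N}\le|U_j|\le e^{-\theta N}$. The *intermediate dimensions* $\underline\dim_\theta E$ and $\overline\dim_\theta E$ [FFK] are the infima of those $s$ for which its lower, respectively upper, limit as $N\to\infty$ is zero. One may restrict $N$ to integers. At $\theta=1$ they are the box dimensions, and at $\theta=0$ both are defined to be $\dim_HE$.

### 1.2. Previous results

Das and Simmons [DS] showed that for $d\ge3$ the dimensions of invariant measures need not approach the Hausdorff dimension of a good sponge. They stated that exponentially periodic Bernoulli measures do approach it. Barral and Brunet [BB] report a gap in that proof and list the statement as open.

For percolation on good sponges, [BB] proves that $\dim_HK_\omega$ and $\dim_PK_\omega$ are the suprema of the corresponding dimensions of Mandelbrot measures of type $\ell$. It leaves open whether the Hausdorff supremum is attained and whether periodic measures suffice. It proves attainment of the packing supremum only in the deterministic case, and announces existence of the box dimension for a separate paper.

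The box dimension is known for separated deterministic sponges [Ko], random Sierpiński carpets and sponges [GL, BF], and planar random box-like sets [Tr]. Intermediate dimensions of Bedford–McMullen carpets were found in [BK].

With overlaps, [FS, PS] treat translated planar carpets outside an exceptional set of translations, and [FH] treats equal linear parts under weak separation. Rapaport [R2] finds the dimension of deterministic sponges with no exact overlaps in any coordinate; in particular, no two maps may share a row or column. Banaji [Ba] constructs a sponge in $\mathbb R^3$ whose box dimension does not exist.

### 1.3. New results

A *profile* is a measurable map $\mathbf p=(p_t)_{t>0}$ into $\mathcal P$. A sequence $(q_n)$ is identified with the profile $(q_{\lceil t\rceil})$. Put
$$A_{\mathbf p}(u)=\int_0^uH(p_t)\,dt,\qquad X_{\mathbf p,k}(u)=\int_0^u\chi_k(p_t)\,dt.$$
Call $\mathbf p$ *admissible* if $A_{\mathbf p}\ge0$ everywhere. For $T,u\ge0$ and $v\in[0,\infty)^d$, let $D_v(t)=\{k:t\le v_k\}$ and
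$$G_{\mathbf p}(T;u,v)=A_{\mathbf p}(u)+\int_u^\infty h_{D_v(t)}(p_t)\,dt+\sum_k\big(T-X_{\mathbf p,k}(v_k)\big)^+ .$$
This measures a cover at scale $e^{-T}$: list the alive words of length $u$, record coordinate $k$ until time $v_k$, and cut the resulting boxes into cubes. The choice $X_{\mathbf p,k}(v_k)=T$ gives the quantities used in [BB]. With $\mathcal T_\theta=[\theta,1]$ for $\theta>0$ and $\mathcal T_0=(0,\infty)$, define
$$F_{\mathbf p}(T)=\inf_{u,v}G_{\mathbf p}(T;u,v),\qquad s(\theta)=\sup_{\mathbf p\text{ admissible}}\ \inf_{T\in\mathcal T_\theta}\frac{F_{\mathbf p}(T)}T .$$

Let $\mathsf H$ denote conditional Shannon entropy, and set
$$\kappa(p)=\max_{D\in\mathscr D}\mathsf H\big(f^D_{i_1}\mid\pi^D\mathbf i\big),\qquad \mathbf i\sim p^{\mathbb N}.$$
Call the system *lossless* if $\kappa\equiv0$. Good systems are lossless, and so are many overlapping ones (Lemma 1.1).

**Theorem A.** *For a lossless system, the following hold almost surely on survival.*

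1. *$\underline\dim_\theta K_\omega=\overline\dim_\theta K_\omega=s(\theta)$ for all $\theta\in[0,1]$, and $s$ is continuous. Moreover $\dim_PK_\omega=\dim_BK_\omega=s(1)$.*
2. *There are sequences $\mathbf q,\mathbf q'$ of type $\ell$ with $\dim_H\mu_{\mathbf q}=\dim_HK_\omega$ and $\dim_P\mu_{\mathbf q'}=\dim_PK_\omega$.*
3. *For every $\varepsilon>0$ there are exponentially periodic $\mathbf q,\mathbf q'$ with $\dim_H\mu_{\mathbf q}>\dim_HK_\omega-\varepsilon$ and $\dim_P\mu_{\mathbf q'}>\dim_PK_\omega-\varepsilon$.*

*All these sequences are deterministic, and their measures have support $K_\omega$.*

*Suppose instead only that all $|a_{i,k}|<1/2$, and give every map of every $\Phi_k$ a new translation part. Then the same conclusions hold for Lebesgue-almost every choice in $\prod_k\mathbb R^{\Phi_k}$.*

For $J=I$, part 3 is the Das–Simmons formula.

Call a set of maps *free* if it freely generates a semigroup. Call coordinate $k$ *unsaturated* if, for every $n$, every free set of maps $f_w^k$, $w\in I^n$, with a common ratio $a$ has at most $1/|a|$ elements. Each of the following is sufficient:

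* (i) $\dim_H\pi^k(\Sigma)<1$;
* (ii) the absolute ratios of the maps in $\Phi_k$ have sum at most $1$;
* (iii) the $a_{i,k}$ are reciprocals of integers and the $\tau_{i,k}$ are rational.

The $L$-th iterate $(f_w)_{w\in I^L}$, with the alive words of length $L$ as its random subset, defines the same $K_\omega$. Let $s_L$ be its function $s$.

**Theorem B.** *Suppose every coordinate is unsaturated; no separation is assumed. Then conclusions 1 and 3 of Theorem A hold with $s$ replaced by $\inf_Ls_L$, and with the measures in 3 built on an iterate of the system.*

By (ii), Theorem B covers *every* translation of the rows and columns of a Barański sponge. By Banaji's example, its hypothesis cannot be omitted.

### 1.4. Quoted results and examples

We use two theorems about the self-similar measure $\pi^k_*p^{\mathbb N}$.

* **(FH)** Its dimension is $\big(h_k(p)-\mathsf H(f^k_{i_1}\mid\pi^k\mathbf i)\big)/\chi_k(p)$ [FH, Theorem 2.8].
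* **(EO)** If $\{f_i^k:p(i)>0\}$ is free, its dimension is $\min\{1,h_k(p)/\chi_k(p)\}$.

(EO) is due to Rapaport [R1] for algebraic ratios and arbitrary translations. The general case is proved in the preprints [OA] and [KK]. Neither statement is needed for Theorem A or for its application to good sponges. For algebraic ratios, Theorem B uses only published results.

**Lemma 1.1.** *(a) Good systems are lossless. (b) If each set $\{f_i^k:p(i)>0\}$ is free and its absolute ratios have sum at most $1$, then $\kappa(p)=0$. (c) Each of (i)–(iii) implies that coordinate $k$ is unsaturated.*

*Proof.* (a) Take two maps of $\Phi_D$ with positive probability. In some coordinate $k\in D$ they send $(0,1)$ to disjoint intervals, so they have no common fixed point there. Hence $\pi_*^kp^{\mathbb N}$ has no atoms. The conditional laws of $\pi^D\mathbf i$ given the two maps are therefore mutually singular.

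(b) Gibbs' inequality gives $h_k(p)\le\chi_k(p)$. By (FH) and (EO), $\kappa(p)\le\sum_k\mathsf H(f^k_{i_1}\mid\pi^k\mathbf i)=0$.

(c) For (i), apply (EO) to uniform weights on the free set. For (ii), the absolute ratios of the distinct maps of level $n$ have sum at most $1$. For (iii), let $Q$ be a common denominator of the translations. The $N$-fold products have translations in a fixed bounded interval and in $a^NQ^{-1}\mathbb Z$, so there are $O(|a|^{-N})$ of them. ∎

## 2. The variational problem

Let $\mathcal G$ be the finite family of continuous concave functions $H$, $h_D$ and $-\chi_k$. Put
$$M=\max_{g\in\mathcal G}\|g\|_\infty,\qquad b=\max_{i,k}\frac1{-\log|a_{i,k}|},\qquad Y_{\mathbf p}(t)=\Big(\int_0^tg(\mathbf p)\Big)_{g\in\mathcal G}.$$
Note that $bM\ge1$. The function $H$ attains its maximum $H^*=\log\sum_i\alpha_i>0$ at the vector $p^*$ proportional to $(\alpha_i)$.

If $A_{\mathbf p}$ is bounded below, then $F_{\mathbf p}$ is finite, nondecreasing and $d$-Lipschitz, and $F_{\mathbf p}(T)\le dT$. If $\mathbf p$ is admissible, then $F_{\mathbf p}\ge0$. The dilated profile $(p_{t/c})$ has function $cF_{\mathbf p}(T/c)$.

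Let $F^{\rm loc}_{\mathbf p}(T)$ be the infimum of $G_{\mathbf p}$ over $u,v_k\le bT$. Since $X_{\mathbf p,k}(bT)\ge T$, truncating $v_k$ at $bT$ does not increase $G_{\mathbf p}$. Thus
$$F_{\mathbf p}(T)=\min\Big\{F^{\rm loc}_{\mathbf p}(T),\inf_{u\ge bT}A_{\mathbf p}(u)\Big\},\qquad F^{\rm loc}_{\mathbf p}(T)\le A_{\mathbf p}(bT).\tag{2.1}$$

Suppose $\int_t^{t'}g(\mathbf q)\ge\int_t^{t'}g(\mathbf p)-E$ for all $g\in\mathcal G$ and $0\le t\le t'\le bT$. Counting the integrals in $G$ gives
$$F_{\mathbf q}^{\rm loc}(T)\ge F_{\mathbf p}^{\rm loc}(T)-(2d+1)E.\tag{2.2}$$

Finally, let $\mathbf p$ be admissible and $r_t=(1-\delta_t)p_t+\delta_tp^*$, with $\delta_t\in(0,1]$ nonincreasing. Concavity and $H\le H^*$ give
$$A_{\mathbf r}(t)\ge A_{\mathbf p}(t)+\delta_t\big(H^*t-A_{\mathbf p}(t)\big)\ge\max\{A_{\mathbf p}(t),\delta_tH^*t\}.\tag{2.3}$$

Let $\mathcal X$ be the space of profiles modulo null sets, with the weak-$*$ topology of $L^\infty$. It is compact.

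**Lemma 2.1.** *The supremum defining $s(\theta)$ is attained, and $s$ is nondecreasing and continuous on $[0,1]$.*

*Proof.* For $g\in\mathcal G$, the functional $\int_t^{t'}g(\mathbf p)$ is concave and $L^2$-continuous, hence weakly upper semicontinuous. So the admissible profiles form a compact set, and $\mathbf p\mapsto F_{\mathbf p}(T)$ is upper semicontinuous. This gives attainment.

Monotonicity is clear. The Lipschitz bound gives $s(\theta')\ge s(\theta)-d(\theta/\theta'-1)$ for $0<\theta'<\theta$. Put $s_+=\lim_{\theta\downarrow0}s(\theta)$. The sets
$$\{\mathbf p\text{ admissible}:F_{\mathbf p}(T)\ge s_+T\text{ for }1/n\le T\le n\}$$
are compact and nested, and they are nonempty by dilation. A profile in their intersection shows that $s(0)\ge s_+$. ∎

**Lemma 2.2.** *(a) Some admissible $\mathbf q$ satisfies $\limsup_{T\to\infty}F_{\mathbf q}(T)/T\ge s(1)$.*

*(b) For $\theta\in[0,1]$ and $\varepsilon>0$, there are $\lambda>1$ and an admissible $\mathbf q$ with $q_{\lambda t}=q_t$ and $F_{\mathbf q}(T)\ge(s(\theta)-\varepsilon)T$ on $\mathcal T_\theta$.*

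*Proof.* First let $\theta>0$, and let $\mathbf p$ be optimal for $s(\theta)$. Given an increasing sequence $(N_j)$, put
$$q_t=p_{(t-bN_{j-1})/N_j}\qquad(bN_{j-1}<t\le bN_j).$$
Admissibility of $\mathbf p$ gives $A_{\mathbf q}(t)\ge A_{\mathbf q}(bN_j)\ge0$ for $t\ge bN_j$. On $[0,bN_j]$ we have $Y_{\mathbf q}(t)=N_jY_{\mathbf p}(t/N_j)+O(N_{j-1})$. By (2.1) and (2.2),
$$F_{\mathbf q}(T)\ge s(\theta)T-O(N_{j-1})\qquad(\theta N_j\le T\le N_j).$$
Taking $N_0=0$ and $N_j=j!$ for $j\ge1$ proves (a). Taking $N_j=\lambda^j$ for $j\in\mathbb Z$, with $\lambda$ large, proves (b) for $\theta>0$.

Now let $\theta=0$. We may assume $s(0)>\varepsilon$, since otherwise the constant profile $p^*$ works. Let $\mathbf p$ be optimal and let $R$ be large. The functions $R^{-n}Y_{\mathbf p}(R^nt)$ are uniformly Lipschitz and vanish at $0$, so two of them are within $1/R$ on $[0,R]$. Dilates of $\mathbf p$ are optimal too. We may therefore assume that, for some $\lambda\ge R$,
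$$|Y_{\mathbf p}(\lambda t)-\lambda Y_{\mathbf p}(t)|\le\lambda/R\qquad(0\le t\le R).$$
Define $\mathbf q=\mathbf p$ on $(1,\lambda]$ and extend by $q_{\lambda t}=q_t$. Then $Y_{\mathbf q}-Y_{\mathbf p}=O(1)$ on $[0,\lambda]$. For $\lambda\le t\le\lambda R$,
$$Y_{\mathbf q}(t)-Y_{\mathbf q}(\lambda)=\lambda\big(Y_{\mathbf p}(t/\lambda)-Y_{\mathbf p}(1)\big)=Y_{\mathbf p}(t)-Y_{\mathbf p}(\lambda)+O(\lambda/R).$$
So if $R\le bT\le\lambda R$, then $Y_{\mathbf q}-Y_{\mathbf p}=O(T/R)$ on $[0,bT]$, with constants independent of $R$ and $\lambda$.

For large $R$, (2.2) gives $F^{\rm loc}_{\mathbf q}(T)\ge(s(0)-\varepsilon)T$ on this full period, hence for all $T>0$. The inequality in (2.1) then gives $A_{\mathbf q}(u)\ge(s(0)-\varepsilon)u/b$ for all $u$. So $\mathbf q$ is admissible, and the identity in (2.1) finishes the proof. ∎

Call a sequence of positive probability vectors *regular* if
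$$\sum_{n\le N}|q_{n+1}-q_n|=o(N)\qquad\text{and}\qquad\liminf_{N\to\infty}N^{-2/3}A_{\mathbf q}(N)>0.$$
Allowing sublinear growth of $A_{\mathbf q}$ is what lets us attain the packing dimension.

**Lemma 2.3.** *For each admissible $\mathbf p$ there is a regular $\mathbf q$ of type $\ell$ with $F_{\mathbf q}(T)\ge F_{\mathbf p}(T)-o(T)$ as $T\to\infty$.*

*Proof.* Take $\mathbf r$ as in (2.3), with $\delta_t=(1+t)^{-1/3}$. Then $Y_{\mathbf r}(t)-Y_{\mathbf p}(t)=o(t)$. Let $\mathbf q$ be the average of $\mathbf r$ on each block of $\ell$. By Jensen's inequality, $\int g(\mathbf q)\ge\int g(\mathbf r)$ over each block. Blocks meeting $[0,t]$ have length $o(t)$, so (2.2) applies with $E=o(T)$.

The function $A_{\mathbf q}$ is affine on blocks. At their endpoints it is at least $A_{\mathbf r}$, hence at least $\max\{A_{\mathbf p}(t),\delta_tH^*t\}$. This gives the growth condition, and also $\inf_{u\ge bT}A_{\mathbf q}\ge\inf_{u\ge bT}A_{\mathbf p}-o(T)$. Only $o(N)$ blocks meet $[0,N]$, so $\mathbf q$ is regular. Now apply (2.1). ∎

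## 3. The upper bound

**Proposition 3.1.** *For every system, almost surely $\overline\dim_\theta K_\omega\le s(\theta)$ for all $\theta\in[0,1]$.*

*Proof.* By Lemma 2.1 and monotonicity in $\theta$, it suffices to treat one $\theta>0$. For $\mathbf i\in\Sigma$ and $N\in\mathbb N$, let $\mathbf e(\mathbf i,N)\in\mathcal X$ take as its value at $t$ the point mass at $i_{\lceil Nt\rceil}$.

*Claim.* Given $\mathbf p,T,u,v$ and $\varepsilon>0$, there is a neighbourhood $U$ of $\mathbf p$ such that $\pi\{\mathbf i\in\Sigma_\omega:\mathbf e(\mathbf i,N)\in U\}$ is covered by $Z_N$ cubes of side $e^{-NT}$, where
$$\mathbb EZ_N=O\big(e^{N(G_{\mathbf p}(T;u,v)+(d+2)\varepsilon)}\big).$$

To prove this, put $r_t=(1-\gamma)p_t+\gamma p^*$ and
$$\psi_t(i)=\log\frac{\alpha_i}{r_t(i)}\quad(t\le u),\qquad\psi_t(i)=-\log r_t^{D_v(t)}(i)\quad(t>u).$$
This function is bounded and vanishes for large $t$. So $\Psi(\mathbf e)=\int\sum_ie_t(i)\psi_t(i)\,dt$ is continuous on $\mathcal X$. For small $\gamma$, $\Psi(\mathbf p)$ is at most $\varepsilon$ plus the first two terms of $G_{\mathbf p}$. Define $U$ by the conditions
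$$\Psi(\mathbf e)<\Psi(\mathbf p)+\varepsilon,\qquad X_{\mathbf e,k}(v_k)>X_{\mathbf p,k}(v_k)-\varepsilon\quad(1\le k\le d).$$

Partition $\Sigma$ according to the letters $i_n$ for $n\le Nu$ and the maps $f_{i_n}^{D_v(n/N)}$ for $n>Nu$. Let $Q$ be the product measure whose $n$-th factor is the average of $r_t$ over $((n-1)/N,n/N]$. By Jensen's inequality, the cell $C$ containing $\mathbf i$ satisfies
$$\mathbb P(C\cap\Sigma_\omega\neq\emptyset)\le\alpha_{\mathbf i|\lfloor Nu\rfloor}\le Q(C)\,e^{N\Psi(\mathbf e(\mathbf i,N))+O(1)}.$$
The $O(1)$ accounts for the at most $d+1$ intervals containing $u$ or some $v_k$. Sum this over the cells containing some $\mathbf i$ with $\mathbf e(\mathbf i,N)\in U$. The expected number of them that meet $\Sigma_\omega$ is $O(e^{N(\Psi(\mathbf p)+\varepsilon)})$. Each projects into a box with sides $O(e^{-N(X_{\mathbf p,k}(v_k)-\varepsilon)})$. Cutting these boxes into cubes proves the claim.

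Now let $s'>s(\theta)$. Every admissible $\mathbf p$ has $T\in[\theta,1]$ and $u,v$ with $G_{\mathbf p}(T;u,v)<s'T$. Every other profile satisfies this inequality with $T=0$, $v=0$ and some $u$. Choose $\varepsilon$ for each profile so that $e^{-Ns'T}\mathbb EZ_N$ decays exponentially.

Finitely many of the resulting neighbourhoods cover $\mathcal X$. Almost surely $e^{-Ns'T}Z_N\to0$ for each of them. In particular, those with $T=0$ eventually contribute no cubes. The others cover $K_\omega$ by cubes with sides in $[e^{-N},e^{-\theta N}]$, and the sum of the $s'$-th powers of these sides tends to $0$. ∎

## 4. Local dimensions of Mandelbrot measures

Fix a regular sequence $\mathbf q$ and drop it from the notation. For $m$-almost every $\mathbf i$, each of the sums
$$\sum_{n\le N}\log\frac{\alpha_{i_n}}{q_n(i_n)},\qquad\sum_{n\le N}\log q_n^D(i_n),\qquad\sum_{n\le N}\log|a_{i_n,k}|$$
differs from its mean by $o(N^{2/3})$. This follows from Kolmogorov's strong law, because the terms have uniformly bounded variances. Call such $\mathbf i$ *typical*. Define
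$$\mathcal K(\mathbf i,\mathbf j)=\sum_{u=0}^\infty\mathbf 1\{\mathbf i|u=\mathbf j|u\}/\alpha_{\mathbf i|u}.$$

**Lemma 4.1.** *We have $\mathbb E\nu=m$ and $\mathbb E(\nu\times\nu)\le C\mathcal K\cdot(m\times m)$ for a constant $C$. Almost surely $\operatorname{supp}\nu=\Sigma_\omega$.*

*Proof.* Independence along the tree gives $\mathbb E[\xi_n(\mathbf i)\xi_n(\mathbf j)]\le C\mathcal K(\mathbf i,\mathbf j)$, with $C=1/\min_i\alpha_i$. For typical $\mathbf i$,
$$\int\mathcal K(\mathbf i,\cdot)\,dm=\sum_u\frac{m[\mathbf i|u]}{\alpha_{\mathbf i|u}}=\sum_ue^{-A(u)+o(u^{2/3})}<\infty.$$
In particular $m$ has no atoms.

Let $m_j$ be the restriction of $m$ to the set where this integral is at most $j$, and let $\nu_j=\lim_n\xi_nm_j$. The masses of cylinders are now $L^2$-bounded martingales. Hence $\mathbb E\nu_j=m_j$ and $\mathbb E(\nu_j\times\nu_j)\le C\mathcal K\cdot(m_j\times m_j)$. The inequality extends from products of cylinders to Borel sets because both measures are finite. The $\nu_j$ increase and are at most $\nu$, while $\mathbb E\nu\le m$ by Fatou's lemma. Thus $\nu_j\uparrow\nu$ almost surely, which proves the first two assertions. The diagonal is $m\times m$-null, so $\nu$ has no atoms.

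Let $\rho_n$ be the probability that $\nu[w]>0$, given that $w\in I^n$ is alive. The expected number of cylinders of length $n$ with positive mass is $e^{nH^*}\rho_n$. It tends to infinity, because $\nu$ is non-atomic and is nonzero with positive probability. By the Kesten–Stigum theorem, the number $S_n$ of alive words of length $n$ satisfies $\lim S_ne^{-nH^*}>0$ on survival. So on survival,
$$\mathbb P(\nu=0\mid\text{first }n\text{ generations})=(1-\rho_n)^{S_n}\to0.$$
By Lévy's zero-one law, $\nu\ne0$ almost surely on survival. Shifts of $\mathbf q$ are regular, so the same holds in every subtree. ∎

We record a consequence. Let $E_T\subset\Sigma^2$, $T\in\mathbb N$, be Borel sets with sections $E_T(\mathbf i)$, and let $c_T>0$.

**(∗)** *If $m$-almost every $\mathbf i$ satisfies $\int_{E_T(\mathbf i)}\mathcal K(\mathbf i,\cdot)\,dm\le c_T$ for large $T$, then almost surely $\nu$-almost every $\mathbf i$ satisfies $\nu(E_T(\mathbf i))\le T^2c_T$ for large $T$.*

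Indeed, work under the Peyrière measure $\mathbb P(d\omega)\nu(d\mathbf i)$ of [KP]. By Lemma 4.1 and Markov's inequality, the first inequality holds at $T$ while the second fails with probability at most $C/T^2$. Now apply Borel–Cantelli and $\mathbb E\nu=m$.

To handle overlaps, define a *decoder* for $D$ to be a continuous function $\Delta:\mathbb R^D\times\Phi_D\to(0,1]$ with $\sum_\varphi\Delta(y,\varphi)=1$. Put $\psi_\Delta(\mathbf i)=-\log\Delta(\pi^D\mathbf i,f^D_{i_1})$. Then
$$\mathsf H(f^D_{i_1}\mid\pi^D\mathbf i)=\inf_\Delta\int\psi_\Delta\,dp^{\mathbb N}.\tag{4.1}$$
One inequality is Gibbs' inequality. For the other, mix the true conditional probabilities with a little of the uniform vector, and approximate in $L^1$ by continuous ones with the same positive lower bound. Each integral in (4.1) is continuous in $p$, so $\kappa$ is upper semicontinuous.

**Proposition 4.2.** *(a) Let $\hat\kappa\ge\kappa$ be continuous, and put $\bar\kappa=\limsup_N N^{-1}\sum_{n\le N}\hat\kappa(q_n)$. Almost surely, for $\mu$-almost every $x$,*
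$$\mu(B(x,e^{-T}))\le\exp\big(-F(T)+b\bar\kappa T+o(T)\big)\qquad(T\to\infty).$$

*(b) If all $|a_{i,k}|<1/2$, this holds with $0$ in place of $\bar\kappa$ for almost every choice of translations as in Theorem A.*

*Proof.* It suffices to treat integer $T$. For an integer vector $v$ with $0\le v_k\le\lceil bT\rceil$, define the cell
$$C_v(\mathbf i)=\{\mathbf j:f^k_{j_n}=f^k_{i_n}\text{ for all }k\text{ and }n\le v_k\}.$$
For typical $\mathbf i$ we claim that, uniformly in $v$,
$$\int_{C_v(\mathbf i)}\mathcal K(\mathbf i,\cdot)\,dm\le\exp\Big(-F(T)+\sum_k(T-X_k(v_k))^++o(T)\Big).\tag{4.2}$$
The left side equals
$$\sum_{u\ge0}\ \prod_{n\le u}\frac{q_n(i_n)}{\alpha_{i_n}}\prod_{n>u}q_n^{D_v(n)}(i_n).$$
Each term with $u\le\lceil bT\rceil$ satisfies the bound, by typicality and the definition of $F$. For larger $u$ we have $A(u)\ge F(T)$. So, for fixed small $\varepsilon$ and large $T$, the term is at most
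$$e^{-(1-\varepsilon)A(u)}\le e^{-(1-2\varepsilon)F(T)}e^{-\varepsilon A(u)}.$$
The last factor is summable and $F(T)\le dT$. This proves (4.2).

(a) Fix $\varepsilon\in(0,1)$. Let $v_k$ be the largest integer $n\ge0$ with $X_k(n)\le(1-\varepsilon)T$, and let $V=\max_kv_k\le bT$. By (4.2) and (∗), almost surely for $\nu$-almost every $\mathbf i$,
$$\nu(C_v(\mathbf i))\le e^{-F(T)+d\varepsilon T+o(T)}.\tag{4.3}$$
For $n\le V$, the set $D(n)=D_v(n)$ belongs to $\mathscr D$, because $X_k(n)=n\chi_k(\frac1n\sum_{j\le n}q_j)$.

By (4.1) and compactness of $\mathcal P$, we can choose decoders $\Delta_n^D$ from a finite family so that $\psi_n^D=\psi_{\Delta_n^D}$ satisfies $\int\psi_n^D\,dq_n^{\mathbb N}\le\hat\kappa(q_n)+\varepsilon$. For $m$-almost every $\mathbf i$,
$$\sum_{n\le N}\Big(\psi^D_n(\sigma^{n-1}\mathbf i)-\int\psi_n^D\,dq_n^{\mathbb N}\Big)=o(N).\tag{4.4}$$
To see this, approximate the finitely many $\psi_n^D$ uniformly by functions of $j$ coordinates. For these, apply the strong law on each residue class modulo $j$. The mean of the $n$-th term is $O(\sum_{r<j}|q_{n+r}-q_n|)$, and these means sum to $o(N)$ by regularity.

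The cells correspond to strings $(\varphi_n)_{n\le V}$ with $\varphi_n\in\Phi_{D(n)}$. For $x\in\mathbb R^d$, let $y_n=(\varphi_1\circ\dots\circ\varphi_{n-1})^{-1}x$, computed in the coordinates $D(n)$. This makes sense because $D(n)$ decreases. Since $y_n$ depends only on earlier symbols,
$$P_x(\varphi_1,\dots,\varphi_V)=\prod_{n\le V}\Delta_n^{D(n)}(y_n,\varphi_n)$$
is a probability distribution on cells.

Let $\mathbf i$ be typical and satisfy (4.4), and let $|x-\pi\mathbf i|\le e^{-T}$. Along the string of $\mathbf i$ we have $|y_n-\pi^{D(n)}\sigma^{n-1}\mathbf i|\le e^{-\varepsilon T+o(T)}$, uniformly in $n$ and $x$. Apply (4.4) on the at most $d$ intervals where $D(n)$ is constant. By continuity of the decoders,
$$P_x(C_v(\mathbf i))\ge e^{-(\bar\kappa+\varepsilon)bT-o(T)}.$$

Put $\rho(C)=\int P_x(C)\,d\mu(x)$, so that $\sum_C\rho(C)=\|\mu\|$. The cells with $\rho(C)>T^2\nu(C)$ have total $\nu$-mass at most $\|\mu\|/T^2$. By Borel–Cantelli, for $\nu$-almost every $\mathbf i$ and large $T$,
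$$\mu(B(\pi\mathbf i,e^{-T}))\,e^{-(\bar\kappa+\varepsilon)bT-o(T)}\le\rho(C_v(\mathbf i))\le T^2\nu(C_v(\mathbf i)).$$
Combine this with (4.3) and let $\varepsilon\to0$.

(b) We use the transversality argument of [Fa, So]. Choose the translations uniformly in a bounded cube, and let $a=\max|a_{i,k}|$. Suppose the $k$-th coordinate maps of $\mathbf i$ and $\mathbf j$ first differ at position $n+1$. Then
$$\pi^k\mathbf i-\pi^k\mathbf j=\Big(\prod_{r\le n}a_{i_r,k}\Big)\big(\tau_\varphi-\tau_{\varphi'}+\Lambda(\tau)\big),$$
where $\varphi\ne\varphi'$ and the linear form $\Lambda$ has $\ell^1$-norm at most $2a/(1-a)<2$. The last factor is therefore a linear form with norm bounded away from zero.

Let $v_k$ be this agreement length $n$, truncated at $\lceil bT\rceil$. Different coordinates use independent parameters. So for typical $\mathbf i$, the probability that $|\pi\mathbf i-\pi\mathbf j|\le e^{-T}$ is at most $\exp(-\sum_k(T-X_k(v_k))^++o(T))$. Summing (4.2) over the $O(T^d)$ possible $v$ shows that
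$$\int\mathbf 1\{|\pi\mathbf i-\pi\mathbf j|\le e^{-T}\}\,\mathcal K(\mathbf i,\mathbf j)\,dm(\mathbf j)$$
has mean at most $e^{-F(T)+o(T)}$ over the translations. By Borel–Cantelli and Fubini, for almost all translations and $m$-almost every $\mathbf i$, it is eventually at most $e^{-F(T)+\varepsilon T}$. Apply (∗). ∎

## 5. Proof of Theorem A

The next proposition serves for both theorems.

**Proposition 5.1.** *Let $0<\gamma<1$ and $C_1=3(2d+1)bM+3$. Suppose that for every $p\in\mathcal P$ there are finitely many vectors $q$ with $\kappa(q)=0$, and probability weights $\beta_q$, such that*
$$\sum_q\beta_q\,g(q)\ge g(p)-\gamma^2H^*/2\qquad(g\in\mathcal G).\tag{5.1}$$
*Then, almost surely on survival, $\underline\dim_\theta K_\omega\ge s(\theta)-C_1\gamma$ for all $\theta$. Moreover, there are regular exponentially periodic $\mathbf q,\mathbf q'$ with $\dim_H\mu_{\mathbf q}\ge s(0)-C_1\gamma$ and $\dim_P\mu_{\mathbf q'}\ge s(1)-C_1\gamma$.*

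*Proof.* It suffices to treat rational $\theta$ with $s':=s(\theta)-C_1\gamma>0$. Take $\mathbf p$ and $\lambda$ from Lemma 2.2(b) with $\varepsilon=\gamma$. Put $\tilde p_t=(1-\gamma)p_t+\gamma p^*$.

Approximate $\tilde{\mathbf p}$ in $L^1(1,\lambda)$ by a step function. Cut each step into many short intervals, and share each interval among the vectors in (5.1) in the proportions $\beta_q$. The resulting step function takes finitely many values, all with $\kappa=0$. Since $\kappa$ is bounded and upper semicontinuous, some continuous $\hat\kappa\ge\kappa$ is less than $\gamma/b$ at these values.

Now approximate this step function in $L^1(1,\lambda)$ by a positive continuous profile $\mathbf r$ with $r_{\lambda t}=r_t$. An error $\eta$ on one period contributes at most $\eta\lambda t'/(\lambda-1)$ up to time $t'$. So, with sufficiently fine approximations, for all $t\le t'$ and $g\in\mathcal G$,
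$$\int_t^{t'}g(\mathbf r)\ge\int_t^{t'}g(\tilde{\mathbf p})-\tfrac34\gamma^2H^*t',\qquad\int_0^{t'}\hat\kappa(\mathbf r)\le\gamma t'/b.$$

Put $q_n=r_n$. Since $r_t$ is uniformly continuous in $\log t$, we have $|q_{\lceil t\rceil}-r_t|\to0$ and $|q_{n+1}-q_n|\to0$. Hence $\bar\kappa\le\gamma/b$, and
$$\int_t^{t'}g(\mathbf q)\ge\int_t^{t'}g(\tilde{\mathbf p})-\gamma^2H^*t'-O(1).$$
By (2.3),
$$A_{\mathbf q}(t)\ge(1-\gamma)\max\{A_{\mathbf p}(t),\gamma H^*t\}-O(1).$$
So $\mathbf q$ is regular, and $\inf_{u\ge bT}A_{\mathbf q}(u)\ge F_{\mathbf p}(T)-\gamma dT-O(1)$. Concavity gives $g(\tilde p_t)\ge g(p_t)-2\gamma M$, so (2.2) applies with $E=3\gamma MbT+O(1)$. Thus
$$F_{\mathbf q}(T)\ge F_{\mathbf p}(T)-(C_1-3)\gamma T-O(1).$$

For rational $c>0$, the same argument applies to the sequence $(r_{n/c})_n$ and the dilate $(p_{t/c})$. Let $\mu_c$ be the resulting measure. By Lemma 4.1 and Proposition 4.2(a), almost surely on survival every $\mu_c$ is nonzero, and for $\mu_c$-almost every $x$,
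$$\mu_c(B(x,e^{-T}))\le e^{-s'T}\quad\text{for all large }T\in\bigcup_jc\lambda^j\mathcal T_\theta.\tag{5.2}$$
For $\theta=0$ this gives $\dim_HK_\omega\ge\dim_H\mu_1\ge s'$. For $\theta=1$ it gives $\dim_P\mu_1\ge s'$.

Finally let $\theta>0$ and $\eta\in(0,1)$. Choose finitely many rational $c$ such that every interval $[(1-\eta)N,N]$ contains some $c\lambda^j$. For each such $c$, choose a set $E_c\subset K_\omega$ of positive $\mu_c$-measure on which (5.2) holds with a uniform threshold. Given a large $N$, take the corresponding $c$ and $j$. Applying (5.2) at $Tc\lambda^j/N\le T$ gives
$$\mu_c(B(x,e^{-T}))\le e^{-(1-\eta)s'T}\qquad(x\in E_c,\ \theta N\le T\le N).$$
So every cover of $K_\omega$ with diameters in $[e^{-N},e^{-\theta N}]$ satisfies $\sum|U|^{(1-\eta)s'}\ge\min_c\mu_c(E_c)>0$. Letting $\eta\to0$ gives $\underline\dim_\theta K_\omega\ge s'$. ∎

*Proof of Theorem A.* For a lossless system, (5.1) holds for every $\gamma$ with the single vector $q=p$. Propositions 3.1 and 5.1 then give parts 1 and 3, since $\dim_P\mu\le\dim_PK_\omega\le\overline\dim_BK_\omega$.

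For part 2, apply Lemma 2.3 to a maximizer for $s(0)$ and to the profile of Lemma 2.2(a). We obtain regular sequences of type $\ell$ with
$$\liminf_{T\to\infty}F_{\mathbf q}(T)/T\ge s(0),\qquad\limsup_{T\to\infty}F_{\mathbf q'}(T)/T\ge s(1).$$
Proposition 4.2(a), with $\hat\kappa=0$, shows that their measures have full Hausdorff and full packing dimension respectively. Lemma 4.1 gives full support.

For generic translations, the maps in each $\Phi_k$ remain distinct, so $F$ and $s$ do not change. Repeat the proof, omitting all conditions on $\kappa$ and using Proposition 4.2(b). Only countably many sequences occur, and they do not depend on the translations. ∎

## 6. Arbitrary overlaps: proof of Theorem B

We verify (5.1) for a high iterate. The main step is to find large free sets of maps. We use a product formula argument in the spirit of Garsia's separation lemma, with the absolute values that underlie Moriwaki's heights [Mo].

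**Lemma 6.1.** *Let $\mathbb F\subset\mathbb C$ be generated by the $a_{i,k}$, the $\tau_{i,k}$ and $\sqrt{-1}$. There is a measure space of absolute values $|\cdot|_v$ on $\mathbb F$ with the following properties.*

* *For $z\ne0$, the function $\log|z|_v$ is integrable and has integral zero.*
* *The archimedean absolute values come from embeddings in $\mathbb C$ and have finite total measure.*
* *For some $\varrho<1$, the set where all $|a_{i,k}|_v\le\varrho$ has positive measure.*

*Proof.* Take a real transcendence basis $(y_j)_{j\le r}$ and put $x_j=(y_j-\sqrt{-1})/(y_j+\sqrt{-1})$. Then $x=(x_j)$ is a transcendence basis lying on the torus $\mathbb T^r$. On $\mathbb Q(x)$ use two kinds of absolute values.

* For $\zeta\in\mathbb T^r$ with algebraically independent coordinates, take $|z(\zeta)|$, with Haar probability measure.
* For each irreducible $P\in\mathbb Z[x]$ up to sign, primes included, take $\mathsf M(P)^{-\operatorname{ord}_Pz}$, with mass one. Here $\log\mathsf M(P)=\int_{\mathbb T^r}\log|P|\ge0$. Discard those $P$ with $\mathsf M(P)=1$.

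Unique factorization gives the product formula on $\mathbb Q(x)$.

Replace each non-archimedean absolute value by its extensions to $\mathbb F$, weighted by local degrees. Replace each $\zeta$ by the $[\mathbb F:\mathbb Q(x)]$ embeddings over it. Integrability follows by bounding $z^{\pm1}$ in terms of the coefficients of their minimal polynomials. The product formula for $z$ is then the product formula for its norm to $\mathbb Q(x)$.

Finally, a primitive element of $\mathbb F/\mathbb Q(x)$ is a simple root of its minimal polynomial. By the implicit function theorem, above each $\zeta$ near $x$ there is an embedding that moves every $a_{i,k}$ only slightly. This gives the last property. ∎

Let $\mathbf n(w)\in\mathbb Z^I$ be the vector of letter counts of $w$. Call $w\in I^n$ *$\eta$-straight* if $|\mathbf n(w|j)-\frac jn\mathbf n(w)|\le\eta n$ for all $j\le n$.

**Lemma 6.2.** *For $\delta\in(0,1)$ there are $\eta>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $W\subset I^n$ consist of $\eta$-straight words with the same letter counts and the same last $\lceil\delta n\rceil$ letters. Then for every $k$ the set of distinct maps $\{f_w^k:w\in W\}$ is free.*

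*Proof.* Fix $k$ and drop it from the notation. The maps are $x\mapsto ax+\tau_w$, with a common ratio $a$ and
$$\tau_w=\sum_{j<n}a_{w_1}\cdots a_{w_j}\tau_{w_{j+1}}.$$
Let $\iota(v)$ be $1$ if $v$ is archimedean and $0$ otherwise. Put
$$\beta(v)=\log|a|_v,\qquad E(v)=\eta n\sum_i\big|\log|a_i|_v\big|+\sum_i\log^+|\tau_i|_v+\iota(v)\log(2n).$$
In a difference $z=\tau_w-\tau_{w'}$ with $w,w'\in W$, the last $\lceil\delta n\rceil$ terms cancel. Straightness bounds the others, and gives
$$\log|z|_v\le(1-\delta)\beta(v)^++E(v).\tag{6.1}$$

Suppose there is a nontrivial relation. Its two sides have equal length because $|a|<1$. After cancelling a common prefix, it reads
$$z_0=-\sum_{j=1}^Na^jz_j,$$
where each $z_j$ is a difference as above and $z_0\ne0$. We claim that
$$\log|z_0|_v\le\beta(v)-\delta\beta(v)^++E(v)+\iota(v).\tag{6.2}$$
If $\beta(v)\ge0$, or if $v$ is archimedean and $-1<\beta(v)<0$, this follows from (6.1) for $z_0$. In the remaining cases, apply (6.1) to $z_1,\dots,z_N$, and use the ultrametric inequality or sum a geometric series.

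Integrating (6.2) and using the product formula gives $\delta\int\beta^+\le C(\eta n+\log2n)$. On the other hand, Lemma 6.1 gives $\int\beta^+=\int\beta^-\ge cn$. Here $c,C>0$ depend only on the system. This is a contradiction if $\eta<c\delta/(2C)$ and $n$ is large. ∎

Below, $g\in\mathcal G$ also denotes the corresponding function for an iterate. For the $n$-th iterate, $|g|\le nM$.

**Lemma 6.3.** *Suppose every coordinate is unsaturated, and let $\varepsilon>0$. There is $L$ such that, for every probability vector $p$ on $I^L$, there are finitely many vectors $q$ on $I^L$ with $\kappa(q)=0$, and probability weights $\beta_q$, satisfying*
$$\sum_q\beta_q\,g(q)\ge g(p)-\varepsilon L\qquad(g\in\mathcal G).$$

*Proof.* Take a small $\delta$, and $\eta,n_0$ from Lemma 6.2. Take a large integer $R\ge n_0$ with $2R^{-1/2}\le\delta\eta$, and put $L=R^R$.

*Finding a straight scale.* Choose $w$ with law $p$ and, independently, a uniform position in it. For $0\le r\le R$, cut $w$ into consecutive blocks of length $R^r$. Let $\zeta_r$ be the letter frequency vector of the block containing the chosen position. This is a reverse martingale of Euclidean norm at most one. By orthogonality of its increments, some $r\ge1$ has $\mathbb E|\zeta_{r-1}-\zeta_r|\le R^{-1/2}$.

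Put $n=R^r$, and let $\bar p$ be the law of the chosen block $w'$ of length $n$. Summing over its $R$ sub-blocks gives
$$\frac1n\max_j\Big|\mathbf n(w'|j)-\frac jn\mathbf n(w')\Big|\le\mathbb E\big(|\zeta_{r-1}-\zeta_r|\ \big|\ w'\big)+\frac1R .$$
By Markov's inequality, $w'$ is $\eta$-straight with probability at least $1-\delta$. Subadditivity and concavity of entropy give $g(p)/L\le g(\bar p)/n$ for every $g\in\mathcal G$.

*Splitting into free classes.* Put the words of $I^n$ that are not $\eta$-straight into one exceptional class. Classify the others by their letter counts and their last $\lceil\delta n\rceil$ letters. For large $R$, the logarithm of the number of classes is $O(\delta n)$.

For each class $W$ of positive mass, let $\beta_W=\bar p(W)$ and let $\bar p_W$ be the conditional law. Conditioning on the class lowers any entropy by at most $O(\delta n)$ on average. For the exceptional class, replace $\bar p_W$ by a point mass; this costs at most $2\delta nM$. Hence
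$$\sum_W\beta_W\,g(\bar p_W)\ge g(\bar p)-O(\delta n),$$
with a constant depending only on the system and the $\alpha_i$.

Let $q_W=\bar p_W^{\otimes L/n}$. By Lemma 6.2, in each coordinate the composed map determines its $L/n$ factors. Therefore $g(q_W)=(L/n)g(\bar p_W)$ for every $g\in\mathcal G$. In each coordinate, the maps charged by $q_W$ form a free set with a common ratio $a$. There are at most $1/|a|$ of them, since the coordinate is unsaturated. Lemma 1.1(b), applied to the $L$-th iterate, gives $\kappa(q_W)=0$. Taking $\delta$ small proves the lemma. ∎

*Proof of Theorem B.* Proposition 3.1, applied to every iterate, gives $\overline\dim_\theta K_\omega\le\inf_Ls_L(\theta)$.

Given $\gamma$, choose $L$ from Lemma 6.3 with $\varepsilon=\gamma^2H^*/2$. For the $L$-th iterate, $H^*$ becomes $LH^*$, $b$ becomes $b/L$, and $M$ becomes at most $LM$. So Proposition 5.1 applies to this iterate, with a constant at most $C_1$. It gives
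$$\underline\dim_\theta K_\omega\ge s_L(\theta)-C_1\gamma\qquad(0\le\theta\le1).$$
It also gives fully supported exponentially periodic measures that satisfy these bounds at $\theta=0$ and $\theta=1$, for Hausdorff and packing dimension respectively. Letting $\gamma\to0$ proves the dimension formulas and the variational principles. The same inequalities show that $\inf_Ls_L$ is a uniform limit of continuous functions, so it is continuous. ∎

We do not know whether an exponentially periodic measure can always attain the Hausdorff dimension in Theorem A, and Theorem B makes no claim of attainment.
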